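\documentclass[a4paper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\Ch}{\mathbf{C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\dg}{\mathit{dg}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Vector bundles beyond the quasi-compact case]{Drinfeld vector bundles and model structures beyond the quasi-compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Guil Asensio, Prest and Trlifaj obtain model structures on complexes of quasi-coherent sheaves from locally defined classes of sheaves, assuming that the class contains a generator. We study when this assumption holds. On a scheme or algebraic stack with affine diagonal that is locally noetherian, or a countable union of quasi-compact opens, we prove that a flat generator exists only if there is a generator that is an infinite-dimensional vector bundle. So the flat model structure exists only if all the others do. For locally noetherian schemes of finite dimension we give an elementary necessary and sufficient condition. It fails for a smooth separated scheme built from the Somos-4 recurrence, and it is independent of ZFC for a smooth separated fourfold.
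\end{abstract}

\maketitle

\section{Introduction}

The category $\Qco(X)$ of quasi-coherent sheaves on a scheme $X$ rarely has enough projectives. To derive the tensor product one looks instead for a monoidal model structure on the category $\Ch(\Qco(X))$ of unbounded complexes. Using Hovey's correspondence \cite{Hov}, Gillespie \cite{G} built one from flat sheaves, for $X$ quasi-compact and semi-separated.

Estrada, Guil Asensio, Prest and Trlifaj \cite[Theorems 1.1 and 4.4]{EGPT} replaced the flat sheaves by a class $\mathcal C$ defined through cotorsion pairs on affine open sets, and allowed any semi-separated scheme. Their main examples come from Drinfeld \cite{D}: the \emph{vector bundles}, whose modules of sections are projective of any rank, and the \emph{Drinfeld vector bundles}, whose modules of sections are flat and Mittag-Leffler. Saor\'in and \v S\v tov\'i\v cek \cite{SS} extended the construction to Grothendieck categories, and Estrada \cite{E} treated algebraic stacks.

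In all these theorems $\mathcal C$ has to contain a generator. For vector bundles this is usually secured by assuming the resolution property, as in \cite{E,ES}. For flat sheaves, Sl\'avik and \v S\v tov\'i\v cek \cite{SlS} proved that a quasi-compact quasi-separated scheme has a flat generator exactly when it is semi-separated, and Positselski \cite{P} showed that very flat sheaves then suffice. These two results need quasi-compactness, which the theorem of \cite{EGPT} does not.

Our first theorem shows that the generator hypothesis is the same for all the classes just mentioned. The terminology is explained in Section \ref{prel}. We call $X$ \emph{$\sigma$-quasi-compact} if it is a countable union of quasi-compact opens.

\begin{theorem}\label{main}
Let $X$ be a semi-separated scheme or, more generally, an algebraic stack with affine diagonal. Assume that $X$ is locally noetherian or $\sigma$-quasi-compact. The following are equivalent.
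\begin{enumerate}
\item[(a)] Every hereditary local class $\mathcal C$ determines an abelian model structure on $\Ch(\Qco(X))$ whose weak equivalences are the quasi-isomorphisms, and whose cofibrant, trivially cofibrant, fibrant and trivially fibrant objects form the classes $\dg\widetilde{\mathcal C}$, $\widetilde{\mathcal C}$, $\dg\widetilde{\mathcal C^\perp}$ and $\widetilde{\mathcal C^\perp}$. It is monoidal if $\mathcal C$ is multiplicative.
\item[(b)] There is an abelian model structure on $\Ch(\Qco(X))$ in which every cofibrant object is a complex of flat sheaves.
\item[(c)] $X$ has enough flat sheaves.
\item[(d)] $X$ has enough Drinfeld vector bundles.
\item[(e)] $X$ has enough vector bundles.
\end{enumerate}
\end{theorem}

The substantial implication is (c)$\Rightarrow$(e). We construct bundles as duals of inverse systems of finitely presented sheaves, and need neither bundles of finite rank nor perfect complexes. The same construction decides when the conditions hold.

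\begin{theorem}\label{crit}
Let $X$ be a semi-separated locally noetherian scheme of finite Krull dimension. The conditions of Theorem \ref{main} hold if and only if every affine open $q\colon U\hookrightarrow X$ has the following property.
\begin{enumerate}
\item[(D)] For every quasi-coherent ideal $I\subseteq\OO_X$ with $q^*I=\OO_U$ there is a coherent subsheaf $T\subseteq q_*\OO_U$ with $1\in\Gamma(X,TI)$.
\end{enumerate}
It suffices to check \textup{(D)} for the members of one affine open cover.
\end{theorem}

\begin{corollary}\label{div}
If $X$ is moreover integral and regular, the conditions hold if and only if, for each nonempty affine open $U$, every closed subscheme disjoint from $U$ lies in an effective divisor disjoint from $U$. Again one affine cover suffices.
\end{corollary}

In the $\sigma$-quasi-compact case there is a more geometric test. The \emph{hull} of a quasi-compact open $j\colon W\hookrightarrow X$ is the relative spectrum $\Spec_X(j_*\OO_W)$. If $X$ is quasi-compact, so are all hulls.

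\begin{theorem}\label{hull}
Let $X$ be a $\sigma$-quasi-compact algebraic stack with affine diagonal. Assume that its quasi-compact opens have finite cohomological dimension, or that $X$ is smooth over a field. If all hulls are quasi-compact, then the conditions of Theorem \ref{main} hold. The converse is true when $X$ is a regular scheme.
\end{theorem}

The assumption on cohomological dimension is automatic for schemes, for algebraic spaces, and in characteristic zero \cite{DG,HR15}. Gross \cite[Theorem 3.5.5]{Gr} states that (c) holds for every quasi-compact stack with affine diagonal. We do not use that statement, and we do not reprove it in the cases left out by Theorem \ref{hull}.

Our last theorem marks the limits of these results. Recall that $\mathfrak b$ is the least size of a family of functions $\mathbb N\to\mathbb N$ that is not eventually dominated by a single function.

\begin{theorem}\label{ex}
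\begin{enumerate}
\item There is a smooth, separated, irreducible complex scheme with a countable affine cover that does not have enough flat sheaves.
\item For each infinite cardinal $\kappa\le 2^{\aleph_0}$ there is a smooth separated complex scheme $X_\kappa$ of dimension four, with quasi-compact hulls, that satisfies the conditions of Theorem \ref{main} if and only if $\kappa<\mathfrak b$. For $\kappa=\aleph_1$ this is independent of ZFC.
\item If a weakly compact cardinal exists, then some separated scheme has enough flat sheaves but not enough Drinfeld vector bundles.
\end{enumerate}
\end{theorem}

By (1), the generator hypothesis of \cite{EGPT} cannot simply be deleted. By (2), countability is needed in Theorem \ref{hull}. By (3), Theorem \ref{main} cannot be proved for all semi-separated schemes unless weakly compact cardinals are inconsistent. We have no example of this last kind in ZFC alone.

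\section{Notation and Preliminaries}\label{prel}

Throughout, $X$ is an algebraic stack with affine diagonal, and sheaves are quasi-coherent unless we say otherwise. The category $\Qco(X)$ is a Grothendieck category \cite[Tag 0781]{St}.

A \emph{chart} is a smooth morphism $q\colon U=\Spec R\to X$. For schemes, finite disjoint unions of affine open sets are all that we need. We write $M(q)$ for the $R$-module corresponding to $q^*M$. A chart is flat and affine, so $q^*$ and $q_*$ are exact and $\Gamma(X,q_*\OO_U\otimes M)=M(q)$.

A sheaf $M$ is \emph{flat}, a \emph{Drinfeld vector bundle}, or a \emph{vector bundle} if all $M(q)$ are flat, flat Mittag-Leffler, or projective, respectively. This can be checked on a covering family of charts \cite{RG}, \cite[Tag 05A9]{St}. We say that $X$ has \emph{enough} sheaves of one of these kinds if every sheaf is a quotient of one.

For a class $\mathcal S$ in an abelian category, $\mathcal S^\perp$ and ${}^\perp\mathcal S$ denote its right and left $\Ext^1$-orthogonals.

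\begin{definition}
Let $q_v\colon\Spec R_v\to X$ ($v\in V$) be charts covering $X$, let $S_v$ be a set of $R_v$-modules, and put $\mathcal F_v={}^\perp(S_v^\perp)$. We call
\[
\mathcal C=\{M\in\Qco(X)\mid M(q_v)\in\mathcal F_v\text{ for all }v\in V\}
\]
a \emph{local class}. It is \emph{hereditary} if each $\mathcal F_v$ is closed under kernels of epimorphisms. It is \emph{multiplicative} if the modules in $S_v$ are flat and the tensor product of any two of them lies in $\mathcal F_v$.
\end{definition}

The choice $S_v=\{R_v\}$ gives the vector bundles, and they belong to every local class. For a class $\mathcal A$, the class $\widetilde{\mathcal A}$ consists of the exact complexes with cycles in $\mathcal A$. The class $\dg\widetilde{\mathcal C}$ consists of the complexes with terms in $\mathcal C$ all of whose maps to members of $\widetilde{\mathcal C^\perp}$ are null-homotopic, and $\dg\widetilde{\mathcal C^\perp}$ is defined dually. A model structure is \emph{abelian} if its cofibrations are the monomorphisms with cofibrant cokernel and its fibrations are the epimorphisms with fibrant kernel.

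Heredity cannot be omitted from Theorem \ref{main}(a), even for affine $X$. There the kernel of an epimorphism in $\mathcal C$ is a cycle of an exact, bounded above complex with terms in $\mathcal C$, and such a complex is trivially cofibrant.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $j$ is a quasi-compact open immersion and $G$ is flat, then $j_*N\otimes G\cong j_*(N\otimes j^*G)$. The derived projection formula holds for all representable quasi-compact quasi-separated morphisms \cite[Section 4]{HR17}.
\item[(F2)] If $X$ is quasi-compact, the functors $H^i(X,-)$ commute with direct limits, and every sheaf is a direct limit of finitely presented ones. If $X$ is noetherian, every sheaf is the union of its coherent subsheaves. For stacks the last two assertions are \cite[Corollary B]{Ry} and \cite[Proposition 15.4]{LMB}.
\item[(F3)] An exact complex of projective modules with flat cycles has projective cycles \cite{BG}, \cite[Remark 2.15]{N}.
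\end{enumerate}

We also borrow a fibre product from the construction of flat resolutions in \cite[Appendix A]{EP} and \cite[Lemma 4.1.1]{P}. Given a sheaf $N$ and a chart $q$, choose an exact sequence $0\to K\to P\to N(q)\to0$ with $P$ free, and put
\[
N^\sharp=N\times_{q_*q^*N}q_*P .
\]
There is an exact sequence $0\to q_*K\to N^\sharp\to N\to0$.

\begin{lemma}\label{sharp}
The map $N^\sharp(q)\to N(q)$ factors through a free module. For every sheaf $M$, the map $H^0(X,N^\sharp\Lt M)\to H^0(X,N\Lt M)$ is surjective.
\end{lemma}

\begin{proof}
The factorization is given by the adjoint of the projection $N^\sharp\to q_*P$. By (F1), $H^1(X,q_*K\Lt M)=H^1(K\Lt_R M(q))=0$, which gives the second assertion.
\end{proof}

\begin{remark}\label{eval}
For finitely presented $F$, the dual $F^\vee$ is quasi-coherent, with $F^\vee(q)=F(q)^*$. A section $s\in\Gamma(X,F\otimes M)$ defines a morphism $F^\vee\to M$. Suppose that some map $F\to q_*\OO_U$ takes $s$ to $m\in M(q)$. Then $m$ is in the image of $F^\vee(q)\to M(q)$, being the value at the adjoint map $F(q)\to R$. So, to show that $M$ is a quotient of a vector bundle, it suffices to do the following for each $q$ in a covering family and each $m\in M(q)$: find such a pair $(F,s)$, and factor $F^\vee\to M$ through a vector bundle. The bundle and its map to $M$ must be defined on $X$, but $F$ and the factorization are needed only on an open set containing the image of $q$.
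\end{remark}

\section{Vector Bundles from Countable Towers}

We begin with a form of the projectivity criterion of Raynaud and Gruson \cite{RG}.

\begin{lemma}\label{tower}
Let $F_0\leftarrow F_1\leftarrow\cdots$ be surjections of finitely presented $R$-modules, each factoring through a free module. Then $E=\varinjlim F_n^*$ is projective.
\end{lemma}

\begin{proof}
Choose factorizations $F_{n+1}\to P_n\to F_n$ with $P_n$ free of finite rank. Then $E=\varinjlim P_n^*$, so
\[
\Hom(E,N)=\varprojlim (P_n\otimes N)=\varprojlim (F_n\otimes N).
\]
Let $0\to N'\to N\to N''\to0$ be exact. The kernels of the surjections $F_n\otimes N\to F_n\otimes N''$ form a quotient of the tower $(F_n\otimes N')$, so their transition maps are surjective and their $\varprojlim^1$ vanishes. Hence $\Hom(E,N)\to\Hom(E,N'')$ is onto.
\end{proof}

In the next proof no single term of the tower is defined on all of $X$. Only the limit of the duals is.

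\begin{theorem}\label{count}
Let $X$ be $\sigma$-quasi-compact and $M\in\Qco(X)$. Then $M$ is a quotient of a vector bundle in each of the following cases:
\begin{enumerate}
\item[(i)] $M$ is flat;
\item[(ii)] $X$ satisfies the assumptions of Theorem \ref{hull}, and all hulls are quasi-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a chart $q\colon U\to X$ and $m\in M(q)$. Write $X$ as the union of quasi-compact opens $X_0\subseteq X_1\subseteq\cdots$, where $X_0$ contains the image of $q$. In case (ii), pass to a subsequence so that the hull of $X_n$ maps into $X_{n+1}$. For a sheaf $F$ on $X_n$ put
\[
h_n(F)=H^0(X_n,F\Lt M).
\]
This group maps naturally to $\Gamma(X_n,F\otimes M)$. We establish two properties.

\smallskip
(A) \emph{The functor $h_n$ commutes with direct limits.} In case (i) this is (F2). In case (ii), let $d$ bound either the cohomological dimension of $X_n$ or the global dimension of the ring of a surjective chart of $X_n$. Then $h_n(F)=H^0(X_n,\tau^{\ge-d}(F\Lt M))$; see \cite[Section 2]{HR17} for the first alternative. This is computed by a spectral sequence, natural in $F$, with terms $H^a(X_n,\mathcal T\!or_b(F,M))$, $0\le b\le d$. These terms commute with direct limits.

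\smallskip
(B) \emph{Given $F$ on $X_{n+1}$ and $s\in h_{n+1}(F)$, there are $N$ on $X_{n+2}$ and $s'\in h_{n+2}(N)$ such that $(N,s')$ and $(F,s)$ are isomorphic over $X_n$.} Let $j\colon X_{n+1}\to X_{n+2}$ be the inclusion. In case (i), take $N=j_*F$ and use (F1). In case (ii), let $p$ be the map from the hull of $X_n$ to $X_{n+1}$, and put $F'=p_*p^*F$. The map $F\to F'$ is an isomorphism over $X_n$. Both $p$ and $jp$ are affine, so $N=\mathbf Rj_*F'$ is a sheaf. By (F1), $h_{n+2}(N)=h_{n+1}(F')$, and we let $s'$ be the image of $s$.

\smallskip
Choose surjective charts $q_n$ of $X_n$. We construct finitely presented sheaves $F_n$ on $X_{n+1}$, classes $s_n\in h_{n+1}(F_n)$, and epimorphisms
\[
\pi_n\colon F_{n+1}|_{X_n}\longrightarrow F_n|_{X_n}
\]
taking $s_{n+1}$ to $s_n$ over $X_n$, such that $\pi_n(q_i)$ factors through a free module for all $i\le n$.

We have $h_1(q_*\OO_U)=M(q)$. By (F2) and (A), $m$ is the image of a class $s_0$ under a map $F_0\to q_*\OO_U$ with $F_0$ finitely presented. Given $(F_n,s_n)$, take $(N,s')$ as in (B), and form $N^\sharp$ on $X_{n+2}$ for the chart $q_0\sqcup\dots\sqcup q_n$. By Lemma \ref{sharp}, $s'$ lifts to $h_{n+2}(N^\sharp)$. Write $N^\sharp$ as a direct limit of finitely presented sheaves. By (A), the lift comes from a class $s_{n+1}$ on one of them, say $F_{n+1}$. Since $F_n$ is of finite type, a sufficiently late choice of $F_{n+1}$ maps onto $N|_{X_n}=F_n|_{X_n}$. This defines $\pi_n$, and Lemma \ref{sharp} gives the factorizations.

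The sheaves $\varinjlim_{n\ge i}F_n^\vee|_{X_i}$ glue to a sheaf $E$ on $X$. Each $E(q_i)$ is projective by Lemma \ref{tower}, so $E$ is a vector bundle. The $s_n$ give compatible maps $F_n^\vee|_{X_n}\to M|_{X_n}$, and hence a map $E\to M$. Its image contains $m$ by Remark \ref{eval}.
\end{proof}

\section{The Locally Noetherian Case}

In this section $X$ is locally noetherian, with no countability assumption. Condition (D) of Theorem \ref{crit} makes sense for any chart $q\colon U\to X$.

If $G$ is flat and $T\subseteq N$, we say that $T$ \emph{carries} a section $t\in\Gamma(X,N\otimes G)$ when $t$ lies in the subgroup $\Gamma(X,T\otimes G)$. The first lemma is a variant of \cite[9.4.7]{EGA}.

\begin{lemma}\label{ext}
Let $G$ be flat and $t\in\Gamma(X,N\otimes G)$. Let $W\subseteq X$ be a quasi-compact open and $N_0\subseteq N|_W$ a coherent subsheaf. Then some coherent $T\subseteq N$ carries $t$ and satisfies $N_0\subseteq T|_W$.
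\end{lemma}

\begin{proof}
By (F2) we may assume that $N_0$ carries $t|_W$. By Zorn's lemma there is a maximal pair $(Y,T)$, where $Y\supseteq W$ is open and $T\subseteq N|_Y$ is a coherent extension of $N_0$ carrying $t|_Y$. Let $Y'$ be any quasi-compact open and $j\colon Y\cap Y'\to Y'$ the inclusion. The kernel of
\[
N|_{Y'}\longrightarrow j_*\bigl((N/T)|_{Y\cap Y'}\bigr)
\]
agrees with $T$ on $Y\cap Y'$, and it carries $t|_{Y'}$ by (F1). By (F2), one of its coherent subsheaves has the same two properties. Glue that subsheaf to $T$. Maximality gives $Y'\subseteq Y$, so $Y=X$.
\end{proof}

\begin{lemma}\label{flatD}
If $X$ has enough flat sheaves, then every chart satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
Take an epimorphism $G\to I$ with $G$ flat, and lift $1\in I(q)$ to $t\in G(q)=\Gamma(X,q_*\OO_U\otimes G)$. Let $T\subseteq q_*\OO_U$ be a coherent subsheaf carrying $t$. The map $T\otimes G\to TI$ takes $t$ to $1$.
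\end{proof}

\begin{lemma}\label{cover}
Let $q$ satisfy \textup{(D)}, let $F$ be coherent, and form $F^\sharp$ for $q$. Then some coherent subsheaf of $F^\sharp$ maps onto $F$.
\end{lemma}

\begin{proof}
By (F2) and Lemma \ref{ext}, there is a coherent $F_1\subseteq F^\sharp$ that maps onto $F$ over the image of $q$. The annihilator $I$ of the cokernel of $F_1\to F$ satisfies $q^*I=\OO_U$. Choose $T$ for $I$ by (D).

Write $\eta\colon F\to q_*q^*F$ and $\varepsilon\colon q_*P\to q_*q^*F$ for the maps defining $F^\sharp$, and let $P_1\subseteq q_*P$ be the image of $F_1$. Since $\varepsilon$ is linear over $q_*\OO_U$,
\[
\varepsilon(TP_1)=T\varepsilon(P_1)\supseteq TI\,\eta(F)\supseteq\eta(F).
\]
So the coherent sheaf $F^\sharp\cap(F\oplus TP_1)$ maps onto $F$.
\end{proof}

The next lemma assembles such covers, one chart at a time, into a vector bundle. Its use of dualized resolutions is suggested by the description of the compact objects in the homotopy category of projective modules \cite{N}.

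\begin{lemma}\label{cells}
Let $(q_v)_{v\in V}$ be a covering family of charts and $M$ a sheaf. Let $\Theta$ be a left exact functor from coherent sheaves to abelian groups, with a natural map $\Theta(F)\to\Gamma(X,F\otimes M)$. Assume:
\begin{enumerate}
\item[$(*)$] for all coherent $F$, $s\in\Theta(F)$ and $v\in V$, there is an epimorphism of coherent sheaves $F'\to F$ such that $s$ lifts to $\Theta(F')$ and $F'(q_v)\to F(q_v)$ factors through a free module.
\end{enumerate}
Then, for each coherent $F$ and $s\in\Theta(F)$, the induced map $F^\vee\to M$ factors through a vector bundle.
\end{lemma}

\begin{proof}
\emph{The index set.} Put $\Lambda_0=\emptyset$. Let $\Lambda_{n+1}$ consist of the pairs $(\Sigma,v)$ with $v\in V$ and $\Sigma$ a finite closed subset of $\Lambda_n$. Here $\Sigma$ is \emph{closed} if $(\Sigma',v')\in\Sigma$ implies $\Sigma'\subseteq\Sigma$. The $\Lambda_n$ increase; let $\Lambda$ be their union. The \emph{level} of $\lambda\in\Lambda$ is the least $n$ with $\lambda\in\Lambda_n$. The finite closed subsets of $\Lambda$ are directed under inclusion.

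\smallskip
\emph{The inverse system.} By recursion on the level we define coherent sheaves $F_\Sigma$ and elements $s_\Sigma\in\Theta(F_\Sigma)$, for $\Sigma$ finite and closed. Start with $(F_\emptyset,s_\emptyset)=(F,s)$. For $\lambda=(\Sigma',v)$, apply $(*)$ to $F_{\Sigma'}$, $s_{\Sigma'}$ and $v$. This gives an exact sequence
\begin{equation}\label{cell}
0\to K_\lambda\to G_\lambda\to F_{\Sigma'}\to0
\end{equation}
and a lift $s_\lambda\in\Theta(G_\lambda)$. Let $F_\Sigma\subseteq F\oplus\bigoplus_{\lambda\in\Sigma}G_\lambda$ be the subsheaf of those $(x,(x_\lambda))$ for which $x_\lambda$ maps to $(x,(x_\mu)_{\mu\in\Sigma'})$ whenever $\lambda=(\Sigma',v)\in\Sigma$. By left exactness, $s_\Sigma=(s,(s_\lambda))$ lies in $\Theta(F_\Sigma)$.

The coordinate projections make the pairs $(F_\Sigma,s_\Sigma)$ an inverse system. If $\lambda=(\Sigma',v)\notin\Sigma$ and $\Sigma'\subseteq\Sigma$, then
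\begin{equation}\label{pull}
F_{\Sigma\cup\{\lambda\}}=F_\Sigma\times_{F_{\Sigma'}}G_\lambda .
\end{equation}
In particular, for $\lambda=(\Sigma,v)$ the transition map $F_{\Sigma\cup\{\lambda\}}(q_v)\to F_\Sigma(q_v)$ factors through a free module. Put $E=\varinjlim F_\Sigma^\vee$. The elements $s_\Sigma$ give a factorization $F^\vee\to E\to M$.

\smallskip
\emph{Projectivity.} Fix $v$, and replace every sheaf by its module over the chart $q_v$. Choose resolutions $Q\to F$ and $Q_\lambda\to K_\lambda$ by free modules of finite rank. We repeat the recursion to obtain resolutions $P_\Sigma\to F_\Sigma$. For $\lambda=(\Sigma',v')$, the horseshoe lemma applied to \eqref{cell} gives a resolution $P_\lambda$ of $G_\lambda$ with underlying graded module $P_{\Sigma'}\oplus Q_\lambda$. Define $P_\Sigma$ from $Q$ and the $P_\lambda$ as $F_\Sigma$ was defined from $F$ and the $G_\lambda$. Adding the elements of $\Sigma$ in order of level, we see from \eqref{pull} that $P_\Sigma$ resolves $F_\Sigma$. As a graded module it is $Q\oplus\bigoplus_{\lambda\in\Sigma}Q_\lambda$, and the transition maps are the projections.

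Hence $C=\varinjlim P_\Sigma^*$ is a complex of free modules in degrees $\ge0$, with $H^0(C)=E$. For every module $N$ and every $i>0$,
\[
H^i(C\otimes N)=\varinjlim\Ext^i(F_\Sigma,N)=0,
\]
since each $F_\Sigma$ receives a transition map that factors through a free module. Let $Z^i\subseteq C^i$ be the cycles. For $i\ge1$ we have $Z^{i+1}=\operatorname{Coker}(C^{i-1}\to C^i)$, and the displayed vanishing says that $Z^{i+1}$ is pure in $C^{i+1}$. So $Z^i$ is flat for $i\ge2$. Then $Z^1$ and $Z^0=E$ are flat too, as kernels of epimorphisms of flat modules. Splice $C$ with a free resolution of $E$ and apply (F3). It follows that $E$ is projective.
\end{proof}

\begin{theorem}\label{noeth}
If $X$ is locally noetherian and has enough flat sheaves, then it has enough vector bundles.
\end{theorem}

\begin{proof}
It suffices to treat a flat sheaf $M$. The functor $\Theta(F)=\Gamma(X,F\otimes M)$ is then left exact. To check $(*)$, form $F^\sharp$ for $q_v$. By Lemmas \ref{flatD} and \ref{cover}, a coherent subsheaf of $F^\sharp$ maps onto $F$. By Lemmas \ref{sharp} and \ref{ext}, a coherent subsheaf of $F^\sharp$ carries a lift of $s$. Take their sum for $F'$.

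By Lemma \ref{ext}, each $m\in M(q)$ is carried by a coherent subsheaf of $q_*\OO_U$. Lemma \ref{cells} and Remark \ref{eval} finish the proof.
\end{proof}

\emph{For the rest of this section, $X$ is a semi-separated locally noetherian scheme of dimension $d<\infty$.} We now have to treat sheaves $M$ that are not flat.

Grothendieck's vanishing theorem holds on $X$ and its open subsets, although they need not be quasi-compact. Indeed, let $N$ be any abelian sheaf whose stalks vanish at the points of codimension $<c$. The natural map from $N$ to the flasque sheaf $\bigoplus_{\operatorname{codim}x=c}i_{x*}N_x$ is bijective on stalks in codimension $\le c$. Descending induction on $c$, applied to its kernel and cokernel, gives $H^i(X,N)=0$ for $i>d-c$.

Thus the Godement resolution, truncated at degree $d$, is an exact functor $\mathscr G$ with acyclic terms. It computes $\mathbf R\Gamma$ on unbounded complexes \cite[Tag 07K7]{St}. In particular,
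\begin{equation}\label{van}
H^0(X,Q)=0\quad\text{if $Q$ has cohomology only in degrees $<-d$.}
\end{equation}

\begin{lemma}\label{kill}
Let $q\colon U\hookrightarrow X$ be an affine open satisfying \textup{(D)}. Let $Q$ be a bounded above complex of $\OO_X$-modules with quasi-coherent cohomology, and let $\xi\in H^0(X,Q)$ vanish on $U$. Then there is a coherent $T\subseteq q_*\OO_U$, containing $1$, such that $1\otimes\xi=0$ in $H^0(X,T\Lt Q)$.
\end{lemma}

\begin{proof}
By \eqref{van} we may replace $Q$ by $\tau^{\ge-d}Q$. We may then represent $Q$ by a bounded below complex of quasi-coherent injective $\OO_X$-modules \cite[II.7.18, II.7.19]{RD}. These are flasque, so $\xi$ is represented by a global cocycle that is zero on $U$. Hence $\xi\colon\OO_X\to Q$ factors through $\OO_X/I$ for a quasi-coherent ideal $I$ with $I|_U=\OO_U$. It is therefore enough to treat $Q_0=\OO_X/I$ and $\xi_0=1$.

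Suppose that $\xi_k\in H^0(X,Q_k)$, where the cohomology of $Q_k$ is coherent, zero on $U$, and concentrated in degrees $\le-k$. Apply (D) to the annihilator of $N=\mathcal H^{-k}(Q_k)$, and enlarge the resulting sheaf $T_k$ so that it contains $1$. Locally $1=\sum t_ia_i$ with $t_i\in T_k$ and $a_iN=0$, so the map $N\to T_k\otimes N$ is zero. Consequently $Q_k\to T_k\Lt Q_k$ factors through
\[
Q_{k+1}=\tau^{<-k}(T_k\Lt Q_k).
\]
Let $\xi_{k+1}$ be the image of $\xi_k$. By \eqref{van}, $\xi_{d+1}=0$. So $\xi_0$ vanishes in $H^0(X,T_d\Lt\cdots\Lt T_0\Lt Q_0)$, and the product $T=T_d\cdots T_0\subseteq q_*\OO_U$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In view of Theorem \ref{main}, proved in the next section, and of Lemma \ref{flatD}, we need only show the following: if the members of an affine cover satisfy (D), then every sheaf $M$ is a quotient of a vector bundle.

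Choose a left resolution $L\to M$ by flat $\OO_X$-modules, not necessarily quasi-coherent. The complex $\Gamma(X,\operatorname{Tot}\mathscr G(F\otimes L))$ is an exact functor of $F$, and it computes $\mathbf R\Gamma(X,F\Lt M)$. Let $\Theta(F)$ be its group of cocycles of degree zero. Then $\Theta$ is left exact and maps naturally to $\Gamma(X,F\otimes M)$. An element of $\Theta(F)$ lifts along an epimorphism $F'\to F$ as soon as its cohomology class does.

Let $q\colon U\hookrightarrow X$ belong to the cover. We check $(*)$ for $F$, $s$ and $q$. Lemma \ref{cover} gives a coherent $F_1\subseteq F^\sharp$ mapping onto $F$, with kernel $K_1\subseteq q_*K$. The obstruction to lifting $s$ lies in $H^1(X,K_1\Lt M)$, and it vanishes on $U$ because $U$ is affine. By Lemma \ref{kill} it dies in $H^1(X,T\Lt K_1\Lt M)$ for some $T$, and hence in $H^1(X,(TK_1)\Lt M)$. So $s$ lifts to the coherent subsheaf $F'=F_1+TK_1$ of $F^\sharp$. With Lemma \ref{sharp}, this proves $(*)$.

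Now let $m\in M(U)=H^0(X,q_*\OO_U\Lt M)$. The cone $C$ of $\OO_X\to q_*\OO_U$ is acyclic on $U$. Apply Lemma \ref{kill} to the image of $m$ in $H^0(X,C\Lt M)$. For the resulting $T$, the class $1\otimes m\in H^0(X,T\Lt q_*\OO_U\Lt M)$ comes from $H^0(X,T\Lt M)$. Since $T|_U=\OO_U$, we obtain an element of $\Theta(T)$ that induces $m$ on $U$. Lemma \ref{cells} and Remark \ref{eval} now apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{div}]
The prime divisors disjoint from $U$ form a locally finite family. A coherent subsheaf of $q_*\OO_U$ has bounded pole order along each of them, so it lies in $\OO_X(\Delta)$ for an effective divisor $\Delta$ disjoint from $U$. Moreover, $1\in\OO_X(\Delta)I$ means $\OO_X(-\Delta)\subseteq I$. So (D) is the stated condition. This translation of (D) does not use finiteness of the dimension.
\end{proof}

\section{The Model Category Structures}

For schemes, the following lemma is \cite[Corollary 3.10]{EGPT}. We recall the argument given there, to make clear that it applies to stacks.

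\begin{lemma}\label{dec}
For every local class $\mathcal C$ there is a set $\mathcal L$ such that $\mathcal C$ is the class of all $\mathcal L$-filtered sheaves.
\end{lemma}

\begin{proof}
Let $G$ be a generator of $\Qco(X)$. Let $\kappa$ be an infinite cardinal bounding the sizes of $V$, the $R_v$, the $G(q_v)$, and the members of the $S_v$. Call $N$ \emph{small} if $|N(q_v)|\le\kappa$ for all $v$. The small sheaves are the quotients of $G^{(\kappa)}$. For any sheaf $N$, any $\kappa$ elements of the modules $N(q_v)$ lie in a small subsheaf. Let $\mathcal L$ be a set of representatives of the small members of $\mathcal C$. By Eklof's lemma \cite[Lemma 3.1.2]{GT}, $\mathcal L$-filtered sheaves belong to $\mathcal C$.

Conversely, let $M\in\mathcal C$. By Hill's lemma \cite[Theorems 4.2.6 and 4.2.11]{GT}, $M(q_v)$ has a family $\mathcal H_v$ of submodules, containing $0$ and closed under sums, with two properties. First, $P/N\in\mathcal F_v$ whenever $N\subseteq P$ are in $\mathcal H_v$. Second, any $N\in\mathcal H_v$ together with any $\kappa$ elements lies in some $P\in\mathcal H_v$ with $|P/N|\le\kappa$.

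Suppose that $M'\subsetneq M$ has $M'(q_v)\in\mathcal H_v$ for all $v$. Adjoin a new element. Then enlarge alternately to members of the $\mathcal H_v$ and to a subsheaf, adding at most $\kappa$ generators each time. After $\omega$ steps we reach a subsheaf $M''\supsetneq M'$ with $M''(q_v)\in\mathcal H_v$ for all $v$, and $M''/M'$ is a small member of $\mathcal C$. Transfinite iteration gives the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a)$\Rightarrow$(b), take the class of vector bundles. For (b)$\Rightarrow$(c), note that a cofibrant replacement by a trivial fibration is an epimorphism. Theorems \ref{count}(i) and \ref{noeth} give (c)$\Rightarrow$(e), and (e)$\Rightarrow$(d)$\Rightarrow$(c) is clear.

Assume (e), and let $\mathcal C$ be a hereditary local class. It contains the vector bundles, hence a generator $G$. It is closed under summands and kernels of epimorphisms, and it is deconstructible by Lemma \ref{dec}. By \cite[Theorem 4.22]{SS}, a class with these properties in a Grothendieck category determines the model structure described in (a).

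Suppose that $\mathcal C$ is multiplicative. The members of $\mathcal F_v$ are the summands of $(S_v\cup\{R_v\})$-filtered modules \cite[Corollary 3.2.4]{GT}. So $\mathcal C$ consists of flat sheaves and is closed under tensor products. In particular, cofibrations remain monic after tensoring with any complex.

As in the proof of \cite[Theorem 4.4]{EGPT}, $\widetilde{\mathcal C^\perp}$ is the right orthogonal of the set of shifts of members of $\mathcal L\cup\{G\}$. Extensions of shifts of $G$ generate $\Ch(\Qco(X))$. By the small object argument, the cofibrant complexes are therefore the summands of complexes filtered by shifts of members of $\mathcal C$. This class contains $\OO_X$ and is closed under tensor products, and tensoring with any of its members preserves exact complexes. Together with the purity of cofibrations, these are the conditions of \cite[Theorem 7.2]{Hov} for an abelian model structure to be monoidal.
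\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Sufficiency is Theorem \ref{count}(ii). Conversely, let $X$ be a regular scheme with enough flat sheaves, and let $W\neq\emptyset$ be a quasi-compact open. It meets only finitely many components, so we may assume that $X$ is integral.

Remove from $X$ all prime divisors disjoint from $W$. Their union is an effective Cartier divisor, so the remaining open set $Y$ is affine over $X$. As $Y\setminus W$ has codimension at least two, $Y$ is the hull of $W$. It is $\sigma$-quasi-compact. It has enough flat sheaves, because each of its sheaves extends to $X$.

Let $U\subseteq W$ be a nonempty affine open. Only finitely many prime divisors of $Y$ are disjoint from $U$, since their generic points lie in $W$. Let $\Delta$ be their sum. By Lemma \ref{flatD} and the proof of Corollary \ref{div}, every ideal $I\subseteq\OO_Y$ with $I|_U=\OO_U$ contains $\OO_Y(-k\Delta)$ for some $k$.

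Suppose that $Y$ is not quasi-compact. Write it as an increasing union of quasi-compact opens $Y_n\supseteq U$, and let $J_n\ne\OO_Y$ be the ideal of $Y\setminus Y_n$. By Krull's intersection theorem there is $e_n$ with $\OO_Y(-n\Delta)\nsubseteq J_n^{e_n}$. The intersection $I=\bigcap_nJ_n^{e_n}$ is locally finite, so it is a coherent ideal with $I|_U=\OO_U$. It contains no $\OO_Y(-k\Delta)$, a contradiction.
\end{proof}

\section{Schemes without Enough Vector Bundles}

We prove the three parts of Theorem \ref{ex} in turn. For the first we need a scheme that is quasi-compact up to codimension two without being quasi-compact. The example is suggested by the geometry of cluster varieties \cite{GHK}.

\begin{proof}[Proof of Theorem \ref{ex}(1)]
In the rational function field $\CC(\alpha,\beta,x_0,x_1,x_2,x_3)$, define $x_n$ for all $n\in\mathbb Z$ by the Somos-4 recurrence
\[
x_{n+4}\,x_n=\alpha\,x_{n+3}\,x_{n+1}+\beta\,x_{n+2}^2 .
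\]
Put $A=\CC[\alpha,\beta,x_n\ (n\in\mathbb Z)]$. The shift $x_n\mapsto x_{n+1}$ and the reversal $x_n\mapsto x_{3-n}$ are automorphisms of $A$. By the Laurent phenomenon \cite{FZ,HS}, every $x_n$ lies in $\mathbb Z[\alpha,\beta,x_0^{\pm1},\dots,x_3^{\pm1}]$. Hence the open set
\[
U_n=\{x_nx_{n+1}x_{n+2}x_{n+3}\ne0\}\subseteq\Spec A
\]
is $\mathbb A^2\times\mathbb G_m^4$, with coordinates $\alpha,\beta,x_n,\dots,x_{n+3}$. The union $X=\bigcup_nU_n$ is smooth, separated and irreducible.

\smallskip
\emph{The open set $W=U_0\cup\dots\cup U_4$ contains every point of codimension one.} Let $y\in U_n$ be such a point. If $y\notin U_{n+1}$, then $y$ is the generic point of the irreducible divisor
\[
Z=\{\alpha x_{n+3}x_{n+1}+\beta x_{n+2}^2=0\}\subseteq U_n .
\]
The recurrence has the solution $\alpha=4$, $\beta=-3$, $x_i=i+\tau$ in nonzero elements of $\CC[\tau]$. This defines a homomorphism $A\to\CC[\tau]$. Setting $\tau=-n-4$ gives a point of $Z\cap U_{n+5}$, so $y\in U_{n+5}$. Thus $y$ lies in $U_{n+1}$ or $U_{n+5}$. By reversal it also lies in $U_{n-1}$ or $U_{n-5}$. Iterating, we find $y\in W$.

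\smallskip
\emph{The scheme $X$ is not quasi-compact.} Specialize $\alpha=\beta=\tau$ and $x_0=\dots=x_3=1$. Each $x_i$ becomes a real polynomial that is positive for $\tau>0$. So the orders of vanishing $d_i$ at $\tau=0$ satisfy
\[
d_{i+4}+d_i=1+\min(d_{i+3}+d_{i+1},\,2d_{i+2}).
\]
The values $d_0,\dots,d_8$ are $0,0,0,0,1,1,2,3,4$. Thus $d_{i+5}=d_i+i+1$ for $0\le i\le3$. The recurrence is invariant under shifts and under adding an affine function of $i$, so this identity holds for all $i\ge0$. Hence $d_i>0$ for all $i\ge4$. Setting $\tau=0$ gives a point of $U_0$ that lies in no $U_i$ with $i>0$. By shifting, $U_n\nsubseteq\bigcup_{i>n}U_i$ for every $n\in\mathbb Z$. So no finite set of the $U_i$ covers $X$.

\smallskip
The hull of $W$ is therefore $X$, which is not quasi-compact. By Theorem \ref{hull}, $X$ does not have enough flat sheaves.
\end{proof}

The second example is a product of two algebraic versions of the Pr\"ufer surface.

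\begin{proof}[Proof of Theorem \ref{ex}(2)]
For $a\in\CC$ put $P_a=\Spec\CC[t,(u-a)/t]$. For $A\subseteq\CC$, glue the planes $P_a$ ($a\in A$) along $P^\circ=\Spec\CC[t^{\pm1},u]$. The resulting smooth surface $P_A$ is separated, because the coordinate rings of two different planes together generate $1/t$.

Take $A=\mathbb N$ and $B\subseteq\CC$ of cardinality $\kappa$, and put $X_\kappa=P_A\times P_B$. Write $t'$ for the function $t$ on the second factor, and put $U_{ab}=P_a\times P_b$. Let $D_a$ and $D'_b$ be the prime divisors given on $U_{ab}$ by $t=0$ and $t'=0$. For finite nonempty $A_0\subseteq A$ and $B_0\subseteq B$, the open set $P_{A_0}\times P_{B_0}$ is the complement of a divisor, so it is affine over $X_\kappa$. Every quasi-compact open lies in one of these sets. Hence all hulls are quasi-compact. We now apply Corollary \ref{div}.

Suppose that $\kappa\ge\mathfrak b$, and choose an unbounded family of functions $c_b\colon\mathbb N\to\mathbb N$ ($b\in B$). The ideals $(t,t')^{c_b(a)}$ on the $U_{ab}$ glue to an ideal $I$ that is trivial on $P^\circ\times P^\circ$. If $I$ contained $\OO(-\sum k_aD_a-\sum l_bD'_b)$, then $k_a+l_b\ge c_b(a)$ for all $a$ and $b$. The function $a\mapsto k_a+a$ would then eventually dominate every $c_b$. So the criterion fails.

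Suppose that $\kappa<\mathfrak b$, and let $I$ be an ideal that is trivial on $U_{a_0b_0}$. For $a\ne a_0$ choose $k_a$ with $t^{k_a}\in I(U_{ab_0})$. For $b\ne b_0$ choose $l_b$ with $(t')^{l_b}\in I(U_{a_0b})$. On $U_{ab}$, the function $g=t^{k_a}(t')^{l_b}$ lies in $I$ wherever $t\ne0$ or $t'\ne0$. So there is $c=c_b(a)$ with $t^cg,\ (t')^cg\in I(U_{ab})$.

Let $h$ eventually dominate all the $c_b$. Let $h'(b)$ bound the finitely many values $c_b(a)$ that exceed $h(a)$. Then $\max(h(a),h'(b))\ge c_b(a)$ always, so $I$ contains the ideal of the divisor
\[
\sum_{a\ne a_0}\bigl(k_a+h(a)\bigr)D_a+\sum_{b\ne b_0}\bigl(l_b+h'(b)\bigr)D'_b .
\]
Thus the criterion holds for the cover $(U_{ab})$.

Finally, $\mathfrak b=\aleph_1$ under the continuum hypothesis, while $\mathfrak b>\aleph_1$ under Martin's axiom with $2^{\aleph_0}>\aleph_1$ \cite{J}.
\end{proof}

The third example is modelled on the deleted Tychonoff plank. We use only that a weakly compact cardinal $\kappa$ is regular and uncountable, and that every colouring of its two-element subsets by countably many colours has a homogeneous set of size $\kappa$ \cite[Theorem 7.8]{K}.

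\begin{proof}[Proof of Theorem \ref{ex}(3)]
Let $\Omega=(\kappa+1)\times(\omega+1)$, with the product of the order topologies, and put $\infty=(\kappa,\omega)$. Let $R$ be the ring of locally constant functions $\Omega\to\CC$. As a set, $\Spec R[t]=\Omega\times\mathbb A^1$. Let $X$ be the complement of the closed point $(\infty,0)$. It is separated. Its local rings are local rings of $\CC[t]$, so all its ideal sheaves are flat. It is covered by $U=\{t\ne0\}$ and by the open and closed affine subschemes
\[
V_\gamma=[0,\gamma]\times(\omega+1)\times\mathbb A^1\quad(\gamma<\kappa),\qquad
H_n=(\kappa+1)\times\{n\}\times\mathbb A^1\quad(n<\omega).
\]
The points $z_n=((\kappa,n),0)$ form a closed discrete set, with complement $X^\circ=U\cup\bigcup V_\gamma$. For a sequence $c=(c_n)$ of natural numbers, let $I_c$ be the ideal of the closed subscheme consisting of $\Spec\CC[t]/(t^{c_n})$ at each $z_n$.

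\smallskip
\emph{There are enough flat sheaves.} Sections of a sheaf $M$ over $V_\gamma$ or $H_n$ extend by zero to $X$. So it suffices to show that each $s\in M(U)$ lies in the image of a map $I_c\to M$.

For each $\gamma$ there is $s_\gamma\in M(V_\gamma)$ that agrees with $t^{a}s$ on $U\cap V_\gamma$, for some $a$. On a cofinal set of $\gamma$ we can use the same $a$. For $\gamma<\delta$ in this set, some power $t^{b(\gamma,\delta)}$ kills $s_\gamma-s_\delta$ on $V_\gamma$. By weak compactness, $b$ is constant on a smaller cofinal set. Hence $t^{a+b}s$ extends to a section $\sigma\in M(X^\circ)$.

Choose $\sigma_n\in M(H_n)$ that agrees with $t^{c_n}\sigma$ on $U\cap H_n$. On each $H_n\cap V_\gamma$ the difference is killed by a power of $t$. The exponent can be taken independent of $\gamma$, because $\kappa$ has uncountable cofinality. After multiplying by this power and increasing $c_n$, we have $\sigma_n=t^{c_n}\sigma$ on $H_n\cap X^\circ$.

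Let $J\subseteq\OO(H_n)$ be the ideal of functions supported in some $V_\gamma$. Then $\OO(H_n)/J=\CC[t]$ and $I_c(H_n)=J+(t^{c_n})$. For $g\in J$, the section $g\sigma$ extends by zero to $H_n$. Define
\[
I_c(H_n)\to M(H_n),\qquad g+t^{c_n}r\mapsto g\sigma+r\sigma_n .
\]
This is well defined: if $g+t^{c_n}r=0$, then $r\in J$ and $r\sigma_n=rt^{c_n}\sigma=-g\sigma$. These maps agree with multiplication by $\sigma$ on $X^\circ$, so they glue to the required map $I_c\to M$.

\smallskip
\emph{There are not enough Drinfeld vector bundles.} Take $c_n=n$, and suppose that $E\to I_c$ is an epimorphism from a Drinfeld vector bundle. Lift $1$ to $e\in E(U)$. For $y\in\Omega\setminus\{\infty\}$, let $p(y)$ be the least $a\ge0$ such that $t^ae$ lies in the stalk $E_{(y,0)}$. Then $p(\kappa,n)\ge n$.

We claim that $p$ is locally constant. Work over a compact open subset of $\Omega\setminus\{\infty\}$, with ring of functions $R'$, and let $E'$ be the corresponding flat Mittag-Leffler $R'[t]$-module. Choose $N$ with $e'=t^Ne\in E'$. Fix $a\le N$ and put $J_y=(\mathfrak m_y,t^{N-a})$, where $\mathfrak m_y\subseteq R'$ is the ideal of $y$. Then $p(y)\le a$ if and only if $e'\in J_yE'$.

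The set $Y$ of such $y$ is open, since elements of $\mathfrak m_y$ vanish near $y$. Put $J_Y=\bigcap_{y\in Y}J_y$. The maps
\[
E'/J_YE'\longrightarrow E'\otimes\prod_{y\in Y}R'[t]/J_y\longrightarrow\prod_{y\in Y}E'/J_yE'
\]
are injective, by flatness and by the Mittag-Leffler property respectively. So $e'\in J_YE'$. Since $J_Y\subseteq J_{y'}$ for every $y'$ in the closure of $Y$, the set $Y$ is also closed. This proves the claim.

It follows that $p\ge n$ on $(\gamma_n,\kappa]\times\{n\}$ for some $\gamma_n<\kappa$. Take $\gamma<\kappa$ above all the $\gamma_n$. Then $p$ is locally constant and unbounded on the compact set $\{\gamma\}\times(\omega+1)$, a contradiction.
\end{proof}

\end{document}
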